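# Resonating valence bond states from Rydberg gadgets in nearly quadratic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rydberg gadgets impose the dimer constraint on square and triangular arrays of neutral atoms. The evidence that they give access to resonating valence bond (RVB) states, however, is numerical and restricted to small clusters. In this work, we prove that the same arrays, with the same two global controls, prepare both RVB states at every system size. In the blockade approximation, an infidelity $\varepsilon$ is reached on $N$ unit cells in time $(N^2/\varepsilon)^{1+o(1)}$, using pulses of bounded strength. No additional atoms, measurements, or numerical optimization are required. The protocol rests on an exact identity that turns the drive and the detuning into a line of Rokhsar–Kivelson Hamiltonians, whose ground states run from the empty lattice to the RVB state. Finally, we show that this line can be traversed without a lower bound on its gap, which extends the result to other lattices.

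***Introduction. –*** The equal-weight superposition of all dimer coverings of a lattice is a basic example of a quantum spin liquid wavefunction. This RVB state describes a critical $U(1)$ liquid on the square lattice and a $\mathbb Z_2$ liquid on the triangular lattice [1,2]. Rydberg atom arrays are natural hosts for such states, because the blockade can prevent two dimers from sharing a vertex [3], and experiments have observed their signatures [4,5].

Zeng, Giudici, and Pichler brought this approach to the square and triangular lattices by placing a gadget of auxiliary atoms on each vertex [6]. In simulations of a detuning sweep, they found RVB infidelities below $10^{-3}$ on 10 and 8 unit cells, respectively. Slowing the sweep does not remove the remaining error, because its adiabatic limit is not the RVB state. Sweeps of this kind are generally expected to produce only finite "lakes" of spin liquid [7,8], whose preparation can be accelerated by optimized pulses [9].

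Rigorous results have addressed neighboring questions. Toric-code order and a gap have been proved for specially designed blockade structures [10], and a gapped liquid has been established for the abstract triangular-lattice quantum dimer model [11]. Coherent Gibbs states of blockaded atoms have known parent Hamiltonians [12,13]. They can be prepared by spectral filtering, given a gap bound and coherent access to the local projectors [14]. A universal quantum computer can prepare superpositions of dimer coverings of bipartite graphs [15], and a much larger globally driven array can emulate such a computer [16]. To our knowledge, it has remained open whether the dimer arrays themselves reach their RVB states with arbitrary fidelity, and how long this takes.

In this work, we show that they do, in a time nearly quadratic in the number of atoms on the square and triangular lattices. We use the arrays and the Hamiltonian of Ref. [6] and change only the time dependence of the controls. We first use the gadgets to enforce the dimer constraint dynamically. We then identify an exactly solvable line of effective Hamiltonians and give an explicit schedule along it. All proofs not given in the main text are in the Supplementary Material.

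***Diluted dimer models. –*** Let $G$ be a simple graph with $N$ vertices and maximum degree $q$. A *matching* $M$ is a set of disjoint edges, called dimers. Uncovered vertices are monomers, and a *covering* is a matching without monomers. The matchings span the Hilbert space $\mathcal H_{\rm d}$ of the diluted dimer model. On this space, $\hat k$ counts dimers, $\hat S^+$ is the sum over edges of the operator that adds a dimer if allowed, and

$$\hat S^-=(\hat S^+)^\dagger,\qquad \hat X_{\rm d}=\hat S^++\hat S^- .$$

We assume that the number $Z_0$ of coverings is positive. The preparation time will be governed by the ratio

$$R=\frac{\#\{\text{matchings with two monomers}\}}{Z_0}. \tag{1}$$

Removing one dimer from a covering shows that $R\ge N/2$. We set $R_*=R$ if $G$ is vertex-transitive, and $R_*=NR$ otherwise.

**Lemma 1.** *On the periodic $L\times L$ square and triangular lattices, with even $L\geq4$, one has $R=O(N^2)$. On any connected vertex-transitive graph, $R\le N^2\,{\rm diam}(G)$.*

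The square-lattice and vertex-transitive bounds go back to Kenyon, Randall, and Sinclair [17]. We prove all three in Sec. S5.

***Diluted dimer models from driven gadgets. –*** The gadget model of Ref. [6] has an atom on each edge $e$, and a gadget atom $(v,e)$ for each endpoint $v$ of $e$. The gadget atoms at a vertex blockade one another, and $(v,e)$ blockades every edge atom at $v$ except $e$. Some edge atoms sharing a vertex may also blockade each other, as happens on the triangular lattice. There are no other interactions. The square and triangular arrays have $6N$ and $9N$ atoms.

In the blockade-constrained space, the Hamiltonian is

$$\hat H(t)=\Omega(t)\hat X-\Delta(t)\hat D,\qquad \hat X=\hat X_{\rm e}+\hat X_{\rm g},\qquad \hat D=\hat n_{\rm e}+\alpha\hat n_{\rm g}. \tag{2}$$

Here $\hat X_{\rm e,g}$ and $\hat n_{\rm e,g}$ are the sums of $\hat\sigma^x_i$ and $\hat n_i$ over edge and gadget atoms. The detuning ratio $\alpha>1$ is arbitrary and fixed. A *pulse sequence* is a piecewise constant choice of $\Omega(t),\Delta(t)\in[-1,1]$, where a negative $\Omega$ means a $\pi$ shift of the laser phase.

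All atoms start in their ground state. The target $|{\rm RVB}\rangle$ is the equal-weight superposition of all coverings, with the one unblockaded gadget atom excited at each vertex. As in Ref. [6], the infidelity is $\mathcal I=1-|\langle{\rm RVB}|\psi(T)\rangle|$.

We call an operator *generated* if it is obtained from $\hat X$ and $\hat D$ by real linear combinations and commutators $i[\cdot,\cdot]$, with the number of operations and the coefficients bounded independently of $N$. High-order product formulas [18,19] realize such operators with little overhead (Sec. S1).

**Lemma 2.** *Let $\hat J$ be generated and let $\eta>0$. For $|t|\le1$ and $0<\delta<1$, a pulse sequence of duration $O((N/\delta)^\eta)$ implements $e^{-it\hat J}$ up to an error $\delta$ in operator norm.*

Rather than penalizing violations of the constraint with excited gadgets, we leave the gadgets empty until the last step and excite them only virtually (Sec. S2).

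**Lemma 3.** *The operator $\hat X_{\rm g}$ is generated. Identify $\mathcal H_{\rm d}$ with the span of the matchings with all gadgets empty. There are generated operators that preserve $\mathcal H_{\rm d}$ and act on it exactly as $\hat X_{\rm d}$, $\hat k$, and*

$$\hat m=\sum_{v\ \text{monomer}}\deg v .$$

***An exact ground state line. –*** For $0\le\theta\le\pi/2$, write $s=\sin\theta$ and $c=\cos\theta$, and define the normalized state

$$|\psi_\theta\rangle\propto\sum_M s^{|M|}c^{N/2-|M|}|M\rangle .$$

It is the empty lattice at $\theta=0$ and the equal-weight superposition of all coverings at $\theta=\pi/2$.

Consider two moves on matchings. An *addition* places a dimer on two adjacent monomers. A *pivot* replaces a dimer $uv$ by $uw$, where $w$ is a monomer. For a vector with amplitudes $\phi_M$, define

$$\langle\phi|\hat H_\theta|\phi\rangle=\sum_{\substack{\text{additions}\\ M\to M'}}|s\phi_M-c\phi_{M'}|^2+\frac{s^2}{3}\sum_{\substack{\text{pivot pairs}\\ \{M,M'\}}}|\phi_M-\phi_{M'}|^2 . \tag{3}$$

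This is the Rokhsar–Kivelson Hamiltonian of the Jerrum–Sinclair Markov chain [20], for a particular choice of rates. It is nonnegative and annihilates $|\psi_\theta\rangle$. For $\theta<\pi/2$, the first sum makes this ground state unique. The factor $1/3$ is chosen so that

$$\hat H_\theta=\frac{s^2}{6}\big[\hat X_{\rm d},[\hat k,\hat X_{\rm d}]\big]-sc\,\hat X_{\rm d}+c^2\hat k+\frac{s^2}{3}(\hat k+\hat m). \tag{4}$$

To verify this identity, let $\hat F$ count the edges joining two monomers, and let $\hat P$ be the sum of all pivot operators. A pivot is specified by an edge with exactly one monomer endpoint, so the number of pivots from a configuration is $\hat m-2\hat F$. Expanding Eq. (3) gives

$$\hat H_\theta=s^2\hat F+c^2\hat k-sc\hat X_{\rm d}+\frac{s^2}{3}(\hat m-2\hat F-\hat P).$$

On the other hand, $\frac12[\hat X_{\rm d},[\hat k,\hat X_{\rm d}]]=[\hat S^-,\hat S^+]$. In this commutator, identical edges contribute $\hat F-\hat k$, adjacent edges contribute $-\hat P$, and disjoint edges cancel. Substituting $\hat F-\hat P=[\hat S^-,\hat S^+]+\hat k$ yields Eq. (4).

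It is known that modulating a blockade Hamiltonian produces hopping together with diagonal interactions [21]. Equation (4) shows that, for dimers, these two terms can be balanced exactly against the drive. By Lemmas 2 and 3, the gadget arrays can simulate every $\hat H_\theta$.

***Dynamical preparation. –*** The gap of $\hat H_\theta$ closes as $\theta\to\pi/2$, where every covering becomes a zero mode. We therefore control only the direction in which the ground state moves (Sec. S3).

**Lemma 4.** *For $0<\theta<\pi/2$ and every real vector $|\phi\rangle\in\mathcal H_{\rm d}$,*

$$|\langle\partial_\theta\psi_\theta|\phi\rangle|\le g(\theta)\,\langle\phi|\hat H_\theta|\phi\rangle^{1/2},\qquad g(\theta)=\frac{\pi\sqrt{24qR_*}}{\pi/2-\theta+R^{-1/2}} . \tag{5}$$

The length of the line in this metric is

$$\Lambda=\int_0^{\pi/2}g\,d\theta=\pi\sqrt{24qR_*}\,\ln\!\Big(1+\frac\pi2\sqrt R\Big).$$

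We divide it into $r$ pieces of equal length, at the angles

$$\theta_j=\Big(\frac\pi2+R^{-1/2}\Big)\Big[1-\Big(1+\frac\pi2\sqrt R\Big)^{-j/r}\Big],\qquad j=0,\dots,r. \tag{6}$$

Any upper bound on $R$ may be used in place of $R$ throughout. At each angle we evolve for a random time, as in the randomization method of Boixo, Knill, and Somma [22]. Their cost bound involves the minimum gap, whereas the following one does not (Sec. S4).

**Lemma 5.** *Draw $t_1,\dots,t_r$ independently with density $1/[\pi(1+t^2)]$. Accept the draw if*

$$\sum_j|t_j|\le T_0\equiv\frac{4r}{\pi}\ln(1+16r^2).$$

*The acceptance probability is at least $1/2$. The mean over accepted draws obeys*

$$\mathbb E\Big[1-\big|\langle\psi_{\pi/2}|e^{-it_r\hat H_{\theta_r}}\cdots e^{-it_1\hat H_{\theta_1}}|\psi_0\rangle\big|\Big]\le\frac{4\Lambda^2}{r}. \tag{7}$$

The draw is made classically, before the atoms are driven. We can now state the main result.

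**Theorem.** *Fix $q$, $\alpha>1$, and $\eta>0$. There is a constant $C$ such that, for every graph $G$ as above and every $0<\varepsilon<1$, an explicit random pulse sequence for Eq. (2) prepares $|{\rm RVB}\rangle$ with mean infidelity at most $\varepsilon$. Its duration always satisfies*

$$T\le C\,(R_*/\varepsilon)^{1+\eta}. \tag{8}$$

*On the periodic $L\times L$ square and triangular lattices, with even $L\ge4$ and $N=L^2$, this gives*

$$T=O\big((N^2/\varepsilon)^{1+\eta}\big). \tag{9}$$

In particular, some fixed sequence achieves $\mathcal I\le\varepsilon$, and at least 90% of the accepted draws achieve $\mathcal I\le10\varepsilon$. The target contains all topological sectors, so the bound also controls their relative weights and phases.

*Proof.* Take $r=\lceil8\Lambda^2/\varepsilon\rceil$ in Lemma 5, and append $e^{-i\pi\hat X_{\rm g}/2}$ to the evolution. In a covering, each gadget has exactly one unblockaded atom, so this last step maps $|\psi_{\pi/2}\rangle$ to $(-i)^N|{\rm RVB}\rangle$. The ideal evolution thus has mean infidelity at most $\varepsilon/2$.

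It splits into at most $n=r+T_0+2$ segments, each of duration at most one. By Eq. (4) and Lemma 3, each segment is an evolution under a generated operator. Implement it using Lemma 2, with $\delta=\varepsilon/(2n)$ and exponent $\eta/3$. The errors add up to at most $\varepsilon/2$, including any leakage from $\mathcal H_{\rm d}$.

The total duration is $O(n(Nn/\varepsilon)^{\eta/3})$. Since $n=O((R_*/\varepsilon)\ln^3(2R_*/\varepsilon))$ and $N\le2R_*$, Eq. (8) follows. Lemma 1 gives Eq. (9). ∎

***Arrays without gadgets. –*** On a $q$-regular graph, $\hat m=q(N-2\hat k)$, so Eq. (4) involves only $\hat X_{\rm d}$, $\hat k$, and a constant. The same proof, without the final gadget pulse, therefore applies to arrays whose blockade directly imposes the diluted dimer constraint on such a graph. This includes the ruby and kagome arrays, which realize dimers on the kagome and honeycomb lattices [3,8]. On their $L\times L$ tori with $L$ even, Lemma 1 gives $T=O((N^{5/2}/\varepsilon)^{1+\eta})$.

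The square lattice also admits such an array, if the atoms are moved off the edge midpoints. In units of the lattice spacing, place the horizontal and vertical edge atoms at

$$\Big(i+\tfrac12+\tfrac{(-1)^j}{5},\ j\Big)\qquad\text{and}\qquad\Big(i,\ j+\tfrac12+\tfrac{(-1)^i}{5}\Big).$$

Atoms on edges sharing a vertex are at distance $1$ if the edges are collinear, and at most $0.7\sqrt2<1$ otherwise. Atoms on disjoint edges are at distance at least $\sqrt{29}/5$ if the edges are parallel, and at least $1.3$ otherwise. Any blockade radius $1<R_{\rm b}<\sqrt{29}/5$ thus gives the exact constraint, and Eq. (9) holds with two atoms per unit cell instead of six. The price is a smaller ratio of the weakest blockading interaction to the strongest neglected one, $(29/25)^3\simeq1.6$ instead of $4.1$ [6].

***Conclusions. –*** We proved that the gadget arrays of Ref. [6] prepare the square- and triangular-lattice RVB states to arbitrary fidelity, in a time nearly quadratic in the system size. The protocol follows an exact line of ground states, and its cost is set by a ratio of dimer counts. The theorem also covers open patches. The time is polynomial whenever $R$ is, as for the square lattice with open boundaries [17].

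These are scaling results. The constants from the nested product formulas are large, and we claim no advantage over simple sweeps on small clusters. We also do not claim that the exponent is optimal, or that the static Hamiltonian has a stable liquid phase. Like the main results of Ref. [6], ours assume the blockade approximation. Shorter sequences for Eq. (4) and the compensation of van der Waals tails are the natural next steps toward experiments.

# Supplementary Material

## S1. Pulse sequences for generated operators

Here we prove Lemma 2, using the order-raising method of Ref. [18] and the locality estimate of Ref. [19].

Call an operator *local* if it is a sum of one term per atom, each of bounded norm and supported within a bounded distance of that atom in the blockade graph. With the blockade projectors written out, $\hat X$ and $\hat D$ are local. The blockade graph has bounded degree, so commutators of local operators are local. Every local operator has norm $O(N)$.

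The lemma holds for $\hat X$ and $\hat D$. Reversing a sequence and changing the signs of both controls implements its inverse, so the lemma extends to bounded real multiples. It remains to show that, if it holds for $\hat A$ and $\hat B$, then it holds for $\hat J=\hat A+\hat B$ and for $\hat J=-i[\hat A,\hat B]$.

*Raising the order.* In these two cases, start from

$$\hat U(\tau)=e^{-i\tau\hat A}e^{-i\tau\hat B}\qquad\text{and}\qquad\hat U(\tau)=e^{i\tau\hat A}e^{i\tau\hat B}e^{-i\tau\hat A}e^{-i\tau\hat B},$$

and set $\nu=1$ and $\nu=2$, respectively. As a power series,

$$\ln\hat U(\tau)=-i\tau^\nu\hat J+\tau^p\hat E+O(\tau^{p+1}),\qquad p=\nu+1 .$$

Given such a formula with any $p>\nu$, replace it by

$$\hat U(a\tau)^2\,\hat U(2^{1/p}a\tau)^{-1},\qquad a=(2-2^{\nu/p})^{-1/\nu}.$$

The leading term is unchanged and the terms of order $\tau^p$ cancel. Baker–Campbell–Hausdorff corrections start at order $\tau^{p+\nu}$. Iterating, we reach any $p$ with a product of exponentials whose length and coefficients are independent of $N$.

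*Dependence on the system size.* Put $\hat V(\tau)=e^{i\tau^\nu\hat J}\hat U(\tau)$, with $0\le\tau\le1$. Then $\hat V'\hat V^\dagger$ is a sum of a bounded number of terms. Each is a monomial in $\tau$ times a local operator conjugated by a product of exponentials. Expand these conjugations from the inside out, using

$$\Big\|e^{ix\hat A}\hat Oe^{-ix\hat A}-\sum_{l<p}\frac{(ix)^l}{l!}{\rm ad}_{\hat A}^l\hat O\Big\|\le\frac{|x|^p}{p!}\big\|{\rm ad}_{\hat A}^p\hat O\big\|,\qquad {\rm ad}_{\hat A}\hat O=[\hat A,\hat O].$$

Each remainder has norm $O(N\tau^p)$, which the outer conjugations preserve. What is left is a polynomial in $\tau$ of bounded degree with coefficients of norm $O(N)$. Its coefficients below degree $p-1$ vanish, because $\hat V=1+O(\tau^p)$ at fixed $N$. Integration gives

$$\|\hat U(\tau)-e^{-i\tau^\nu\hat J}\|=O(N\tau^p).$$

*Duration.* For $0\le t\le1$, repeat $\hat U(\tau)$ a total of $n$ times with $\tau=(t/n)^{1/\nu}$. The error is $O(Nn^{1-p/\nu})$, which is below $\delta/2$ for some $n=O((N/\delta)^{\nu/(p-\nu)})$. By hypothesis, each of the $O(n)$ exponentials can be implemented with an error a small multiple of $\delta/n$ in time $O((Nn/\delta)^{\eta'})$, for any $\eta'>0$. Taking $p$ large and $\eta'$ small proves the lemma. ∎

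## S2. Derivation of the dimer constraint

Here we prove Lemma 3. Flipping an edge atom changes $\hat D$ by $\pm1$, and flipping a gadget atom changes it by $\pm\alpha$. Hence ${\rm ad}^2_{\hat D}\hat X=\hat X_{\rm e}+\alpha^2\hat X_{\rm g}$, and both

$$\hat X_{\rm g}=\frac{{\rm ad}_{\hat D}^2\hat X-\hat X}{\alpha^2-1}\qquad\text{and}\qquad\hat X_{\rm e}=\hat X-\hat X_{\rm g}$$

are generated.

Fix a configuration of the edge atoms. The number $b_v$ of gadget atoms at $v$ that it leaves unblockaded is $\deg v$, $1$, or $0$, according to whether zero, one, or more dimers touch $v$. The drive couples the empty gadget only to the symmetric one-excitation state of these atoms. Thus

$$\hat X_{\rm g}=\sum_v\sqrt{b_v}\,\hat\tau^x_v .$$

The Pauli matrices $\hat\tau_v$ act on these two states and vanish on their complement, with $\hat\tau_v^z=-1$ on the empty gadget. Vertices with $b_v=0$ contribute nothing. Since $[\hat\tau^x,[\hat\tau^x,\hat\tau^z]]=4\hat\tau^z$,

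$${\rm ad}_{\hat X_{\rm g}}^{2j}\hat D=\frac\alpha2\sum_v(4b_v)^j\,\hat\tau_v^z,\qquad j\ge1. \tag{S1}$$

These operators preserve the subspace $\mathcal K$ in which all gadgets are empty, as do $\hat X_{\rm e}$ and $\hat D$.

Every function $h$ on $\{0,\dots,q\}$ with $h(0)=0$ is a linear combination of $b,b^2,\dots,b^q$. By Eq. (S1), some generated operator therefore acts on $\mathcal K$ as $\sum_vh(b_v)$. Let $\hat B$ correspond to $h(b)=b$, and let $\hat W$ correspond to $h(b)=1$ for $b\ne0$.

On $\mathcal K$, the operator $\hat W$ counts the vertices touched by at most one dimer. Its eigenspace with eigenvalue $N$ is exactly $\mathcal H_{\rm d}$. An edge flip changes $\hat W$ by $0$, $\pm1$, or $\pm2$. Consequently,

$$\big(1-{\rm ad}_{\hat W}^2\big)\big(1-\tfrac14{\rm ad}_{\hat W}^2\big)\hat X_{\rm e}$$

retains precisely the matrix elements of $\hat X_{\rm e}$ that conserve $\hat W$. It preserves $\mathcal H_{\rm d}$ and acts there as $\hat X_{\rm d}$. Direct blockade between edge atoms plays no role, since it excludes no matching.

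Finally, on $\mathcal H_{\rm d}$ we have $\hat D=\hat k$ and $\hat B-2\hat D=\hat m$. ∎

## S3. Motion of the ground state

Here we prove Lemma 4. We use the path encoding of Jerrum and Sinclair [20], but need it only for paths that change the number of dimers.

Let $\lambda=s^2/c^2$, and let $\mu(M)=\langle M|\psi_\theta\rangle^2\propto\lambda^{|M|}$. Write $\phi_M=f(M)\sqrt{\mu(M)}$. Differentiating the normalized state gives

$$\langle\partial_\theta\psi_\theta|\phi\rangle=\frac{{\rm Cov}_\mu(|M|,f)}{sc}. \tag{S2}$$

Summing over all additions and all directed pivots, define

$$\mathcal E=\sum_{M\to M'}\mu(M)\,[f(M')-f(M)]^2\le\frac{6}{s^2}\langle\phi|\hat H_\theta|\phi\rangle . \tag{S3}$$

The inequality follows from Eq. (3), as each pivot pair occurs twice in $\mathcal E$. Under $\mu$, let $w$ be the probability of having any monomers, and let $\rho$ be the largest probability that a given vertex is a monomer.

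*Reduction to paths.* Draw matchings $A$ and $B$ independently from $\mu$. The covariance equals $\mathbb E[f(A)(|A|-|B|)]$. The symmetric difference $A\oplus B$ consists of alternating paths and cycles, and only paths of odd length contribute to $|A|-|B|$.

Call such a component $\gamma$ *augmenting* if it has one more edge of $B$ than of $A$. Exchanging $A$ and $B$ along $\gamma$ preserves $\mu(A)\mu(B)$ and reverses the sign of its contribution. Therefore

$${\rm Cov}_\mu(|M|,f)=\mathbb E\sum_{\gamma\ \text{augmenting}}[f(A\oplus\gamma)-f(A)]. \tag{S4}$$

Fix an ordering of the vertices. Starting from its smaller endpoint, list the edges of $\gamma$ as $b_1,a_1,b_2,\dots,a_{l-1},b_l$, with $a_i\in A$ and $b_i\in B$. We pass from $A$ to $A\oplus\gamma$ in $l$ moves. For $i<l$, move $i$ pivots $a_i$ to $b_i$, and move $l$ adds $b_l$.

The total number of moves over all augmenting paths is at most $|B|$, and it is zero if $A$ is a covering. Each edge is occupied with probability at most $\lambda/(1+\lambda)=s^2$. By independence,

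$$\mathbb E[\text{number of moves}]\le\tfrac12qNs^2w . \tag{S5}$$

*Weight carried by one move.* Suppose that $M\to M'$ is move $i$ for the triple $(A,B,\gamma)$. Define

$$Y=\big(B\setminus\{b_1,\dots,b_i\}\big)\cup\{a_1,\dots,a_{i-1}\}.$$

This is a matching, and it leaves the far endpoint of $b_i$ uncovered. Since $|M|=|A|$ and $|Y|=|B|-1$,

$$\mu(A)\mu(B)=\lambda\,\mu(M)\mu(Y).$$

For a fixed move, $Y$ determines the triple. Indeed, $b_i$ is the edge in $M'\setminus M$, and $A\oplus B=(M\oplus Y)\cup\{b_i\}$. The path $\gamma$ is the component containing $b_i$. The vertex ordering then fixes $i$, and undoing the first $i-1$ pivots recovers $A$, and hence $B$.

Summing over those $Y$ with a monomer at one of the two ends of $b_i$, we obtain

$$\sum_{(A,B,\gamma)\ \text{using}\ M\to M'}\mu(A)\mu(B)\le2\lambda\rho\,\mu(M). \tag{S6}$$

Now write each difference in Eq. (S4) as a sum over its moves. The Cauchy–Schwarz inequality, with Eqs. (S5) and (S6), gives

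$${\rm Cov}_\mu(|M|,f)^2\le qNs^2w\,\lambda\rho\,\mathcal E .$$

Together with Eqs. (S2) and (S3), this yields

$$\langle\partial_\theta\psi_\theta|\phi\rangle^2\le\frac{6qN\rho w}{c^4}\,\langle\phi|\hat H_\theta|\phi\rangle . \tag{S7}$$

*Monomer density.* The Heilmann–Lieb theorem [23] states that the generating polynomial of the matchings of any graph has only real negative zeros. Hence

$$\sum_Mx^{N/2-|M|}=Z_0\prod_{j=1}^{N/2}(1+y_jx),\qquad y_j>0,\qquad\sum_jy_j=R .$$

Under $\mu$, which corresponds to $x=c^2/s^2$, the mean number of monomer pairs is

$$\bar p=\sum_j\frac{y_jx}{1+y_jx}\le \frac{Rc^2}{s^2}.$$

Also $\bar p\le N/2\le R$, so $\bar p=\bar ps^2+\bar pc^2\le2Rc^2$. It follows that $w\le\min(1,2Rc^2)$.

If $G$ is vertex-transitive, then $N\rho=2\bar p$. In general, $\rho\le w$. In either case $N\rho\le4R_*c^2$, so the prefactor in Eq. (S7) is at most

$$24qR_*\min(c^{-2},2R).$$

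Finally, $\pi/2-\theta\le\pi c/2$ and $\sqrt2\le\pi/2$ imply

$$\big(\pi/2-\theta+R^{-1/2}\big)\min\big(c^{-1},\sqrt{2R}\big)\le\pi .$$

This proves Eq. (5). ∎

## S4. Traversal without a gap bound

Here we prove Lemma 5. We first treat imaginary time, where the argument parallels the action bounds for classical annealing [24].

*Imaginary time.* Equation (3) has the form $\|\hat Q_\theta\phi\|^2$, where the entries of the rectangular matrix $\hat Q_\theta$ are linear in $\sin\theta$ and $\cos\theta$. Thus $\partial_\theta\hat Q_\theta=\hat Q_{\theta+\pi/2}$.

For every real $\theta$, the addition part of $\hat H_\theta$ is a sum of at most $qN/2$ projectors, one per edge. The pivot part is $s^2/3$ times a graph Laplacian of degree at most $qN/2$. Hence $\|\hat H_\theta\|\le qN$, and

$$\|\hat Q_\theta-\hat Q_{\theta'}\|\le\sqrt{qN}\,|\theta-\theta'| . \tag{S8}$$

Use the subscript $j$ for quantities at $\theta_j$. Define

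$$\phi_0=\psi_0,\qquad\phi_j=e^{-\hat H_j}\phi_{j-1},\qquad a_j=\langle\psi_j|\phi_j\rangle,\qquad y=1-a_r .$$

These vectors are real and have norm at most one. Because $\hat H_{j+1}\psi_{j+1}=0$,

$$a_{j+1}-a_j=\int_{\theta_j}^{\theta_{j+1}}\langle\partial_\theta\psi_\theta|\phi_j\rangle\,d\theta .$$

By Eq. (6), the integral of $g$ over this interval is $\Lambda/r$. Lemma 4 and Eq. (S8) then give

$$|a_{j+1}-a_j|\le\frac\Lambda r\Big[\|\hat Q_j\phi_j\|+\sqrt{qN}\,(\theta_{j+1}-\theta_j)\Big]. \tag{S9}$$

The first term is controlled by the loss of norm. Applying $2xe^{-2x}\le1-e^{-2x}$ to the spectrum of $\hat H_j$ shows that

$$2\|\hat Q_j\phi_j\|^2\le\|\phi_{j-1}\|^2-\|\phi_j\|^2,\qquad j\geq1.$$

Since $\hat Q_0\phi_0=0$ and $\|\phi_r\|\ge|a_r|$, we have

$$\sum_{j=0}^{r}\|\hat Q_j\phi_j\|^2\le\frac{1-a_r^2}{2}\le y .$$

Sum Eq. (S9) over $j$ and apply Cauchy–Schwarz. The bounds $R_*\ge R\ge N/2\geq1$ imply $\Lambda\ge\pi\sqrt{qN}$, so

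$$y\le\Lambda\sqrt{\frac yr}+\frac{\pi\sqrt{qN}\,\Lambda}{2r}\le\frac y2+\frac{\Lambda^2}{r}.$$

Therefore $y\le2\Lambda^2/r$.

*Real time.* For a nonnegative operator $\hat H$,

$$\int_{-\infty}^\infty\frac{e^{-it\hat H}}{\pi(1+t^2)}\,dt=e^{-\hat H},$$

an identity also used to simulate nonunitary dynamics [25]. The times $t_j$ are independent, so the unconditioned mean of the amplitude in Eq. (7) is exactly $a_r$. Since $1-|z|\le1-{\rm Re}\,z$, the unconditioned mean infidelity is at most $2\Lambda^2/r$.

*Removing long sequences.* The probability that some $|t_j|$ exceeds $4r$ is at most $1/(2\pi)<1/4$. Moreover,

$$\mathbb E\sum_j|t_j|\,\mathbf 1_{|t_j|\le4r}=\frac r\pi\ln(1+16r^2)=\frac{T_0}{4}.$$

By Markov's inequality, this truncated sum exceeds $T_0$ with probability at most $1/4$. A draw is thus accepted with probability at least $1/2$. The infidelity is nonnegative, so conditioning on acceptance at most doubles its mean. ∎

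## S5. Configurations with two monomers

Here we prove Lemma 1. Let $Z_{uv\cdots}$ count the coverings of $G$ with the listed vertices deleted, so that $R=\sum_{u<v}Z_{uv}/Z_0$. Deleting a further pair of adjacent vertices cannot increase such a count, since a dimer can be put back on that pair.

The first two cases use path switching, following Ref. [17]. For distinct vertices $u,v,x,y$, superimpose coverings counted by $Z_{uv}$ and $Z_{xy}$. The alternating path from $u$ ends at $v$, $x$, or $y$. Exchanging the two coverings along it is injective, which gives

$$Z_{uv}Z_{xy}\le Z_0Z_{uvxy}+Z_{ux}Z_{vy}+Z_{uy}Z_{vx}. \tag{S10}$$

**Square lattice.** We may assume that $u$ and $v$ lie on opposite sublattices and are not adjacent, since otherwise $Z_{uv}\le Z_0$. Let $x,y$ be their translates by one lattice step. Then $Z_{xy}=Z_{uv}$ and $Z_{vx}=0$. Equation (S10) gives $Z_{uv}^2\le2Z_0^2$, so $R=O(N^2)$.

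**Vertex-transitive graphs.** Let $Z_{\max}=\max Z_{uv}$. We may assume that $Z_{\max}>Z_0$. Take adjacent vertices $v,x$, both different from $u$. By transitivity, there is a $y$ with $Z_{xy}=Z_{\max}$, and necessarily $y\ne v$.

If $y=u$, then $Z_{uv}\le Z_{ux}$. Otherwise, dividing Eq. (S10) by $Z_{\max}$ gives $Z_{uv}\le Z_{ux}+2Z_0$. Induction along a shortest path yields $Z_{uv}\le2\,{\rm dist}(u,v)Z_0$, and hence $R\le N^2\,{\rm diam}(G)$.

**Triangular lattice.** In the infinite plane, the monomer correlation along a lattice direction tends to a constant [26]. We need the upper bound $Z_{uv}=O(Z_0)$ for all pairs on a torus. Small tori are absorbed in the constant, so take $L\ge6$.

We use Kasteleyn's theorem for the torus in the following form [27]. Suppose that a graph with an even number of vertices is embedded in the torus with all faces discs. It then has four orientations, each with an odd number of clockwise edges around every face, such that its number of coverings is $\frac12|\sum_{i=1}^4\pm{\rm Pf}K_i|$. Here $K_i$ are the antisymmetric adjacency matrices of these orientations.

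The theorem applies to $G$ and to $G-\{u,v\}$. In the latter graph, the triangles around the deleted vertices merge into two hexagons or one octagon. We can therefore choose such matrices $K_0$ for $G$ and $K$ for $G-\{u,v\}$ with

$$|{\rm Pf}K_0|\le Z_0,\qquad Z_{uv}\le2|{\rm Pf}K| . \tag{S11}$$

The first inequality holds because a Pfaffian is a signed count of coverings. The Hermitian matrices $iK_0$ and $iK$ have spectrum in $[-6,6]$.

*The spectrum of $iK_0$ avoids $(-\sqrt3,\sqrt3)$.* This gap is known [26], and we include a short derivation. Let $\mathbf a_1,\mathbf a_2,\mathbf a_3$ be unit lattice vectors with zero sum. Define the unitary signed translations

$$U_j|\mathbf x\rangle=K_0(\mathbf x+\mathbf a_j,\mathbf x)\,|\mathbf x+\mathbf a_j\rangle,\qquad K_0=\sum_j(U_j-U_j^\dagger).$$

The face condition makes $U_1U_2U_3$ a scalar $\pm1$, whose sign changes under an odd permutation of the factors. Thus the $U_j$ anticommute. The operators $V_j=-U_j^2$ then commute and satisfy $V_1V_2V_3=1$. Consequently,

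$$(iK_0)^2=6+\sum_j(V_j+V_j^\dagger)=3+(1+V_1+V_2^\dagger)^\dagger(1+V_1+V_2^\dagger)\ge3 .$$

*Comparison of the Pfaffians.* Fix a smooth function $h$ with $h(x)\ge\ln|x|$ everywhere and equality for $|x|\ge\sqrt3$. Then

$$2\ln|{\rm Pf}K|-2\ln|{\rm Pf}K_0|\le{\rm Tr}\,h(iK)-{\rm Tr}\,h(iK_0). \tag{S12}$$

Expand $h(x)=\sum_nh_n\mathsf T_n(x/6)$ in Chebyshev polynomials on $[-6,6]$. Smoothness implies $\sum_n(n+1)^2|h_n|<\infty$.

A diagonal entry of $\mathsf T_n(iK/6)$ or $\mathsf T_n(iK_0/6)$ has modulus at most one. It depends only on closed walks inside the hexagonal patch of radius $n$ around that vertex. Suppose that $2n+2<L$ and that the patch avoids $u$ and $v$. The patch is then a triangulated disc on which both orientations satisfy the same face conditions. The two matrices differ there only by signs attached to vertices, and their diagonal entries agree.

Only $O((n+1)^2)$ vertices fail these conditions. This is also true when $2n+2\ge L$, because then $N\le4(n+1)^2$. The right side of Eq. (S12) is therefore $O(\sum_n(n+1)^2|h_n|)=O(1)$, uniformly in $u$, $v$, and $L$. By Eq. (S11), $Z_{uv}=O(Z_0)$, and so $R=O(N^2)$. ∎
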